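\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathds{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\tg}{\widetilde{\mathbf{g}}}
\newcommand{\Sig}{\mathbf{\Sigma}}
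\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\Sigs}{\mathbf{\Sigma}^{\sharp}}
\newcommand{\Gams}{\mathbf{\Gamma}^{\sharp}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cas}{\stackrel{\rm a.s.}{\longrightarrow}}
\newcommand{\cip}{\stackrel{\P}{\longrightarrow}}
\newcommand{\MP}{Mar\v cenko--Pastur }

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sample correlation matrices without fourth moments]{Sample correlation matrices without fourth moments: a comparison theorem for every eigenvalue}
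\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate all eigenvalues of the sample correlation matrix $\bR$ of $n$ independent observations of a $p$-dimensional vector $\bA\mathbf z$, where $\bA$ is bounded, $p/n$ has a finite limit, and the iid components of $\mathbf z$ have only a finite variance. Uniformly in $k$, the $k$th eigenvalue of $\bR$ is asymptotically that of a Gaussian sample covariance matrix whose population matrix is an explicit random correlation matrix, built from $\bA$ and the large entries of the noise. As applications, we find the outliers of $\bR$ and the limits of smallest eigenvalues for general populations. For linear processes with infinite fourth moment, we show that the largest eigenvalue of $\bR$ stays bounded only if the filter is finite, and we obtain its exact asymptotics for finite, geometric and polynomial filters. The main tool is a nonasymptotic universality theorem for the ordered eigenvalues of a random matrix with arbitrary mean.
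\end{abstract}

\maketitle

\section{Introduction}

Principal component and factor analysis are commonly applied to standardized variables. The eigenvalues that get inspected are then those of the sample correlation matrix $\bR$, whereas random matrix theory is mostly about the sample covariance matrix $\bS$. We study both for $n$ independent observations $\mathbf x_t=\bA\mathbf z_t$ of dimension $p$, where $\mathbf z_t$ has independent and identically distributed (iid) components and $p$ may be proportional to $n$.

A finite variance is enough to determine the limiting spectral distribution of $\bS$ \cite{MP,Sil}. Individual eigenvalues are more delicate. With a finite fourth moment, they are located by the theorems of Bai and Silverstein \cite{BS98,BS99} and by the theory of spiked models \cite{BY}. With heavier tails, the largest eigenvalues are created by single large entries \cite{ABP,DHMX,HM}; see \cite{Dia} for the borderline case. For $\bA=\bI$, Tikhomirov \cite{Tik} proved that the convergence of the smallest eigenvalue requires only two moments.

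The corresponding theory for $\bR$ goes back to Jiang \cite{Jiang} for $\bA=\bI$ and to El Karoui \cite{EK} for general $\bA$. Heiny \cite{Heiny} showed that under a finite fourth moment the diagonal of $\bS$ can be replaced by its expectation, with an error that vanishes in spectral norm. This carries the covariance theory over to $\bR$. He also observed that the approximation of the diagonal breaks down without the fourth moment. In that case the limiting spectral distribution was studied in \cite{DH,HY}, and two recent papers treat the extreme eigenvalues for $\bA=\bI$. Lin, Pan, Zhao and Zhou \cite{LPZZ} found a transition of the smallest eigenvalue at tails of order $x^{-3}$. Li, Lin, Liu, Xie and Zhao \cite{LLLXZ} found a staircase of possible limits of the largest eigenvalue, caused by large entries that share a column, together with the laws at the critical tails. They also proved convergence to the lower \MP edge for $\lim p/n>1$ under a finite variance. We know of no comparable results for dependent components.

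Our aim is a comparison theorem that needs nothing beyond the existence of the population correlation matrix, allows every $\bA$ considered in \cite{Heiny}, and covers every eigenvalue. We will see that heavy tails have a single effect at first order: they replace the population correlation matrix by an explicit random one.

\subsection{The model and notation}
Let $(Z_{jt})_{j,t\ge1}$ be an array of iid real random variables with generic element $Z$, where
\[
\E[Z]=0\,,\qquad \E[Z^2]=1\,.
\]
The data matrix is $\bX=\bA\bZ$ with $\bZ=(Z_{jt})_{j\le p,\,t\le n}$. The deterministic $p\times p$ matrix $\bA=\bA_p$ and the population covariance matrix $\Sig=\bA\bA'$ satisfy
\begin{equation}\label{eq:A}
c_1\le \min_{i\le p}\Sigma_{ii}\le \|\bA\|^2\le c_2
\end{equation}
for constants $c_1,c_2>0$. Writing $\Corr(\bC)=\diag(\bC)^{-1/2}\,\bC\,\diag(\bC)^{-1/2}$, we set
\[
\bS=n^{-1}\bX\bX'\,,\qquad \bR=\Corr(\bS)\,,\qquad \Gam=\Corr(\Sig)\,.
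\]
Eigenvalues $\la_k(\bC)$ and singular values $s_k(\bC)$ are listed in decreasing order, and $F_{\bC}$ is the empirical spectral distribution. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\preceq$ is the positive semidefinite order. The constants $c,C>0$ may change from line to line.

Throughout, $\bW=n^{-1}\bG\bG'$, where $\bG$ is a $p\times n$ matrix of iid standard normal variables, independent of $(Z_{jt})$. For positive semidefinite $\bC$, the numbers $\la_k(\bC\bW)$ are thus the sample covariance eigenvalues of $n$ observations from $N(0,\bC)$.

\subsubsection{Growth rates}
All limits are taken as $p\to\infty$, with $n=n_p$ such that
\begin{equation}\label{eq:growth}
p/n\to\gamma\in[0,\infty)\,.
\end{equation}

\subsection{First result: comparison with a Gaussian sample}
Fix any thresholds $\tau=\tau_p$ with
\begin{equation}\label{eq:tau}
\tau\to\infty\quad\text{and}\quad \tau\,(\log n)^2/\sqrt n\to0\,.
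\end{equation}
We keep the entries of $\bZ$ that exceed $\tau$ in absolute value and replace the others by their mean $z_\tau=\E[Z\mid |Z|\le\tau]$. After scaling, this gives the $p\times n$ matrix $\bB$ with entries
\[
B_{jt}=n^{-1/2}\big(Z_{jt}\1(|Z_{jt}|>\tau)+z_\tau\1(|Z_{jt}|\le\tau)\big)\,.
\]
The \emph{effective} population covariance and correlation matrices are
\begin{equation}\label{eq:effective}
\Sigs=\bA(\bI+\bB\bB')\bA'\quad\text{and}\quad \Gams=\Corr(\Sigs)\,.
\end{equation}
Up to a factor $1+o(1)$ in the order $\preceq$, the matrix $\Sigs$ is the conditional expectation of $\bS$ given the large entries.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A}, \eqref{eq:growth} and \eqref{eq:tau}. Then
\[
\max_{k\le p}\frac{|\la_k(\bR)-\la_k(\Gams\bW)|}{1+\la_k(\Gams\bW)}\cas0
\qquad\text{and}\qquad
\max_{k\le p}\frac{|\la_k(\bS)-\la_k(\Sigs\bW)|}{1+\la_k(\Sigs\bW)}\cas0\,.
\]
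\end{theorem}

The theorem treats the bulk, the edges and the outliers at once. The outliers may lie above the bulk, below it or in its gaps, and both their number and their size may diverge. No symmetry or regularity of the law of $Z$ is assumed. Since $\bW$ is independent of $\Gams$, first-order questions about the spectrum of $\bR$ are reduced to Gaussian theory and the study of the explicit matrix \eqref{eq:effective}.

\begin{remark}\label{rem:main}
(1) Changing $\bB$ by $o(1)$ in spectral norm changes $(|u|^2+|\bB'u|^2)^{1/2}$ by $o(|u|)$, uniformly in $u$. It therefore changes $\Sigs$ and its diagonal by factors $1+o(1)$ in the order $\preceq$, and it does not affect the theorem. In particular, $z_\tau$ can be replaced by $0$ if $\sqrt p\,z_\tau\to0$.

(2) Suppose that $\E[Z^4]<\infty$ and take $\tau=\sqrt n/(\log n)^3$. Then $\sqrt p\,z_\tau\to0$ and $\max_{j,t}|B_{jt}|\cas0$, and almost surely no row or column has more than three large entries for large $p$. Hence $\|\bB\|\cas0$, and $\Gams$ can be replaced by $\Gam$. This is the situation of \cite{Heiny}.

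(3) The statement is of first order. It does not describe fluctuations, and for $\gamma=0$ it does not resolve the finer scale $\sqrt{p/n}$ reached in \cite{Heiny} under a fourth moment. For regularly varying tails of index below $2$, even the bulk of $\bR$ differs from the Gaussian one \cite{HY}.
\end{remark}

\subsection{Second result: universality of ordered eigenvalues}
The proof of Theorem~\ref{thm:main} rests on the following inequality.

\begin{theorem}\label{thm:univ}
Let $\bM_0,\ldots,\bM_N$ be real symmetric $d\times d$ matrices. Let $\xi_1,\ldots,\xi_N$ be independent with mean zero, variance one and $|\xi_a|\le L$, and let $g_1,\ldots,g_N$ be iid standard normal. Set
\[
\bM=\bM_0+\sum_{a\ge1}\xi_a\bM_a\,,\qquad \bM^G=\bM_0+\sum_{a\ge1}g_a\bM_a\,,
\]
\[
\sigma^2=\Big\|\sum_{a\ge1}\bM_a^2\Big\|\,,\qquad \sigma_*^2=\sup_{|u|=1}\sum_{a\ge1}(u'\bM_au)^2\,,\qquad \rho=L\max_{a\ge1}\|\bM_a\|_F\,.
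\]
There is an absolute constant $C$ such that for all $t\ge\log(2d)$, with probability at least $1-e^{-t}$,
\[
\max_{k\le d}\big|\la_k(\bM)-\E[\la_k(\bM^G)]\big|\le C\big(\sigma_*t^{1/2}+\rho^{1/3}\sigma^{2/3}t^{2/3}+\rho\,t\big)\,.
\]
\end{theorem}

The closest earlier result is the spectrum universality theorem of Brailovskaya and van Handel \cite{BrvH}, whose error term has the same form. Their theorem allows general independent summands and uses the spectral norm in $\rho$, but it bounds the Hausdorff distance between the spectra. That distance ignores multiplicities, so it cannot locate the $k$th eigenvalue among many outliers. To match the eigenvalues one by one, we apply Lindeberg's method to a smooth version of $\la_k$, the chemical potential of Fermi--Dirac statistics. It plays the role that the soft maximum plays in \cite{CCK}.

In Section~\ref{sec:app} we use Theorem~\ref{thm:main} for
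\begin{itemize}
\item finding the limiting spectral distribution and the outliers of $\bR$,
\item determining the limits of smallest eigenvalues for general populations,
\item describing the largest eigenvalue of $\bR$ for heavy-tailed linear processes.
\end{itemize}
Section~\ref{sec:proofs} contains the proofs. The known facts about Gaussian matrices that we need are stated in Appendix~\ref{sec:aux}.

\section{Applications to sample correlation matrices}\label{sec:app}

In this section we assume the conditions of Theorem~\ref{thm:main} with $\gamma>0$.

\subsection{Limiting spectral distribution and outliers}
Suppose that $F_{\Gam}$ converges weakly to $H$, and let $t_+=\max\supp H$. Denote by $F_{\gamma,H}$ the \MP law with population $H$. Its Stieltjes transform solves
\[
s(z)=\int\frac{dH(t)}{t(1-\gamma-\gamma z s(z))-z}\,,\qquad \operatorname{Im}z>0\,.
\]
For $\theta\notin\supp H$ and $x\ge0$, define
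\begin{equation}\label{eq:psi}
\psi(\theta)=\theta+\gamma\theta\int\frac{t\,dH(t)}{\theta-t}\,,\qquad
\Psi(x)=\inf\{\psi(\theta):\theta>\max(x,t_+)\}\,.
\end{equation}
We call $\theta>0$ \emph{admissible} if $\theta\notin\supp H$ and $\psi'(\theta)>0$. Let $\theta_*$ be the infimum of the admissible points above $t_+$. Since $\psi$ is convex on $(t_+,\infty)$, the function $\Psi$ is continuous, equals $\psi$ on $(\theta_*,\infty)$ and is constant on $[0,\theta_*]$. The constant is the right endpoint of $\supp F_{\gamma,H}$ by Lemma~\ref{lem:BS}(1). Also, $\Psi(x)\sim x$ as $x\to\infty$.

\begin{theorem}\label{thm:out}
If $F_{\Gam}\to H$ weakly, then the following statements hold with probability one.
\begin{enumerate}
\item $F_{\bR}\to F_{\gamma,H}$ weakly.
\item For every sequence $k=o(p)$ of indices, $\la_k(\bR)/\Psi(\la_k(\Gams))\to1$.
\item If, along a subsequence and for some indices $k=k_p$, the eigenvalue $\la_k(\Gams)$ tends to an admissible $\theta$, then $\la_k(\bR)\to\psi(\theta)$ along this subsequence.
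\end{enumerate}
The same is true with $(\bS,\Sig,\Sigs)$ in place of $(\bR,\Gam,\Gams)$.
\end{theorem}

Part (2) contains a necessary and sufficient condition for the absence of upper outliers: $\la_1(\bR)$ converges to the right endpoint of $\supp F_{\gamma,H}$ if and only if $\limsup\la_1(\Gams)\le\theta_*$. Part (3) extends the limits for separated spikes in \cite{BY,Heiny}, where the fourth moment is finite and the number of spikes is fixed.

\begin{example}
Let $\bA=\bI$. Then $\theta_*=1+\sqrt\gamma$ and $\psi(\theta)=\theta+\gamma\theta/(\theta-1)$. An isolated entry $b$ of $\bB$ gives $\Sigs$ the eigenvalue $1+b^2$, but it disappears in $\Gams$. In contrast, $\ell$ very large entries in one column make $\ell$ variables almost perfectly correlated. Then $\Gams$ has eigenvalues near $\ell$ and, for $\ell\ge2$, near $0$. These are the collisions behind the transitions in \cite{LLLXZ,LPZZ}.
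\end{example}

\subsection{Smallest eigenvalues}
Since $\Sigs\succeq\Sig$, heavy tails can only push the eigenvalues of $\bS$ upwards.

\begin{theorem}\label{thm:small}
\begin{enumerate}
\item We have $\liminf_p\min_{k\le p}\big(\la_k(\bS)-\la_k(\Sig\bW)\big)\ge0$ almost surely. If in addition $\gamma<1$, $F_{\Sig}\to H$ and $\la_p(\Sig)\to\min\supp H>0$, then $\la_p(\bS)\cas\min\supp F_{\gamma,H}$.
\item If $F_{\Gam}\to H$ and $\gamma(1-H(\{0\}))>1$, then $\la_n(\bR)$ converges almost surely to the smallest positive point of $\supp F_{\gamma,H}$.
\end{enumerate}
\end{theorem}

For $\bA=\bI$, the limit in (1) is Tikhomirov's theorem \cite{Tik}, and (2) is the result of \cite{LLLXZ} mentioned in the introduction.

\subsection{The largest eigenvalue for linear processes}
Does standardization protect against heavy tails when the components are dependent? We answer this for
\begin{equation}\label{eq:linear}
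X_{it}=\sum_{j=1}^i h_{i-j}Z_{jt}\,,\qquad h_0\ne0\,,\quad \sum_{k\ge0}|h_k|<\infty\,,\quad\sum_{k\ge0}h_k^2=1\,.
\end{equation}
Condition \eqref{eq:A} holds. By Szeg\H{o}'s theorem, $H$ is the law of $|\sum_k h_ke^{\mathrm{i}kU}|^2$ with $U$ uniform on $[0,2\pi]$. We assume that $\P(|Z|>x)$ is regularly varying with index $-\alpha$, where $\alpha\in(2,4)$. Choose $a_{np}$ such that $np\,\P(|Z|>a_{np})\to1$, and set
\[
b_p=a_{np}/\sqrt n=n^{2/\alpha-1/2+o(1)}\,,\qquad \kappa=\lfloor 2/(\alpha-2)\rfloor\,.
\]

\begin{theorem}\label{thm:linear}
In the model \eqref{eq:linear}, $\la_1(\bR)$ is bounded in probability if and only if only finitely many $h_k$ are nonzero. Moreover, the following limits hold.
\begin{enumerate}
\item If exactly $m$ of the $h_k$ are nonzero and $2/(\alpha-2)$ is not an integer, then
\[
\la_1(\bR)\cip\Psi(m\kappa)\,.
\]
\item If $|h_k|^{1/k}\to r\in(0,1)$, as for an {\rm AR(1)} process, then
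\[
\frac{\la_1(\bR)}{\log n}\cip\frac{4-\alpha}{2\alpha\log(1/r)}\,.
\]
\item If $|h_k|\sim c_0k^{-\omega}$ with $c_0>0$ and $\omega>1$, then for $x>0$,
\[
\P\Big(\la_1(\bR)\le\frac{\pi\,(c_0b_p)^{1/\omega}}{2\omega\sin(\pi/(2\omega))}\,x\Big)\to\exp(-x^{-\alpha\omega})\,.
\]
\end{enumerate}
\end{theorem}

The case $m=1$ of part (1) is the staircase of \cite{LLLXZ}. The next example shows that it is unstable under arbitrarily weak dependence.

\begin{example}
Let $\alpha\in(3,4)$ and $\gamma<1$, so that $\kappa=1$. For independent components, $\la_1(\bR)\cip(1+\sqrt\gamma)^2$. Now take an MA(1) filter with $a=2h_0h_1\ne0$ and $|a|<1$. Then $H$ is the law of $1+a\cos U$, and
\[
\psi(2)=2-2\gamma+\frac{4\gamma}{\sqrt{1-a^2}}\,,\qquad \psi'(2)=1-\gamma-\frac{4\gamma a^2}{(1-a^2)^{3/2}}\,.
\]
For all small $a\neq0$ we get $\la_1(\bR)\cip\psi(2)$. As $a\to0$, this limit tends to $2+2\gamma$, which exceeds $(1+\sqrt\gamma)^2$.
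\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:univ}}
Fix $k\le d$ and $\beta>0$. Let $f(x)=(1+e^{-x})^{-1}$ and $w=f'>0$. For a symmetric $d\times d$ matrix $\bY$, define $\mu(\bY)$ as the unique solution $\mu$ of
\begin{equation}\label{eq:mu}
\tr f\big(\beta(\bY-\mu\bI)\big)=k-\tfrac12\,.
\end{equation}
It is a smooth function of $\bY$ by the implicit function theorem. Put $u=\beta^{-1}\log(2d)$. If $\mu\ge\la_k(\bY)+u$, the trace in \eqref{eq:mu} is less than $k-1+de^{-\beta u}=k-\frac12$. If $\mu\le\la_k(\bY)-u$, it exceeds $k-ke^{-\beta u}\ge k-\frac12$. Hence
\begin{equation}\label{eq:mula}
|\mu(\bY)-\la_k(\bY)|\le\beta^{-1}\log(2d)\,.
\end{equation}
Let $\bP(\bY)$ be the positive definite matrix $w(\beta(\bY-\mu(\bY)\bI))$ divided by its trace.

\begin{lemma}\label{lem:deriv}
Let $\bY,\bE$ be symmetric and $\eta=\|\bE\|_F$. The functions $\mu(s)=\mu(\bY+s\bE)$ and $q(s)=\tr(\bP(\bY+s\bE)\bE^2)$ satisfy, with an absolute constant $C$,
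\[
|\mu'|^2\le q\le\eta^2\,,\qquad |\mu''|\le C\beta q\,,\qquad|\mu'''|\le C\beta^2\eta q\,,\qquad |q'|\le C\beta\eta q\,.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\beta=1$. We have $w'=w(1-2f)$ and $w''=w(1-6w)$. Thus $|w'|\le w$, $|w''|\le w$ and $w(y)\le e^{|x-y|}w(x)$. The divided differences of $w$ therefore obey
\begin{equation}\label{eq:dd}
|w[x,y]|\le C\big(w(x)+w(y)\big)\,,\qquad |w[x,y,z]|\le C\big(w(x)+w(y)+w(z)\big)\,.
\end{equation}
Indeed, if the points lie in an interval of length one, this follows from the mean value theorem. Otherwise it follows from the recursive definition of divided differences, applied with the two extreme points.

Set $\bN=\bY+s\bE-\mu(s)\bI$ and $\bJ=d\bN/ds=\bE-\mu'\bI$. Differentiating \eqref{eq:mu} gives $\tr(w(\bN)\bJ)=0$, that is, $\mu'=\tr(\bP\bE)$. Consequently,
\begin{equation}\label{eq:J}
0\le\tr(\bP\bJ^2)=q-|\mu'|^2\le q\le\eta^2\,.
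\end{equation}
At a fixed $s$, we work in an orthonormal eigenbasis $(e_a)$ of $\bN$ with eigenvalues $\nu_a$. We differentiate twice more, using the Daleckii--Krein formulas \cite[Section~V.3]{Bha}:
\begin{align*}
\mu''\tr w(\bN)&=\sum_{a,b}w[\nu_a,\nu_b]J_{ab}^2\,,\\
\mu'''\tr w(\bN)&=2\sum_{a,b,c}w[\nu_a,\nu_b,\nu_c]J_{ab}J_{bc}J_{ca}-3\mu''\tr(w'(\bN)\bJ)\,.
\end{align*}
The first identity, \eqref{eq:dd} and \eqref{eq:J} give $|\mu''|\le Cq$. The matrix with entries $|J_{bc}|$ has spectral norm at most $\|\bE\|_F+|\mu'|\le2\eta$. Therefore
\[
\sum_{b,c}|J_{ab}J_{bc}J_{ca}|\le2\eta\,(\bJ^2)_{aa}\,,\qquad |\tr(w'(\bN)\bJ)|\le2\eta\tr w(\bN)\,.
\]
The second identity and the symmetry of the sum in $a,b,c$ now give $|\mu'''|\le C\eta q$. Finally,
\[
\Big|\frac{d}{ds}\tr(w(\bN)\bE^2)\Big|=\Big|\sum_{a,b}w[\nu_a,\nu_b]J_{ab}(\bE^2)_{ab}\Big|
\le C\eta\sum_aw(\nu_a)\,|\bJ e_a|\,|\bE e_a|\le C\eta q\tr w(\bN)\,,
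\]
by the Cauchy--Schwarz inequality and \eqref{eq:J}. As $|\frac d{ds}\tr w(\bN)|\le2\eta\tr w(\bN)$, we get $|q'|\le C\eta q$.
\end{proof}

Now assume that $\beta\rho\le1$, and note that $L\ge1$. For a fixed sign, define
\[
F(\bY)=e^{\pm\beta\mu(\bY)}\,,\qquad V_a(\bY)=F(\bY)\tr(\bP(\bY)\bM_a^2)\,,\qquad\eta_a=\|\bM_a\|_F\,.
\]
By Lemma~\ref{lem:deriv} and Gronwall's inequality, for all real $s$,
\begin{equation}\label{eq:stable}
\Big|\frac{d^3}{ds^3}F(\bY+s\bM_a)\Big|\le C\beta^3\eta_aV_a(\bY+s\bM_a)\,,\qquad V_a(\bY+s\bM_a)\le e^{C\beta\eta_a|s|}V_a(\bY)\,.
\end{equation}
We interpolate linearly between the laws of the coefficients, as in \cite{KY}. For $u\in[0,1]$, let $\zeta_a$ equal $\xi_a$ with probability $u$ and $g_a$ otherwise, independently over $a$. Put $\bY_u=\bM_0+\sum_a\zeta_a\bM_a$, $\bY_u^a=\bY_u-\zeta_a\bM_a$ and $\phi(u)=\E[F(\bY_u)]$. Then
\[
\phi'(u)=\sum_a\E\big[F(\bY_u^a+\xi_a\bM_a)-F(\bY_u^a+g_a\bM_a)\big]\,.
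\]
We expand both terms to second order around $\bY_u^a$. The Taylor polynomials have the same expectation. Since $\beta\eta_aL\le1$, we have
\[
\E\big[|\xi_a|^3e^{C\beta\eta_a|\xi_a|}\big]+\E\big[|g_a|^3e^{C\beta\eta_a|g_a|}\big]\le CL\,.
\]
By \eqref{eq:stable}, the $a$th summand is therefore at most $C\beta^3\rho\,\E[V_a(\bY_u^a)]$ in absolute value. The second part of \eqref{eq:stable} also gives $V_a(\bY_u)\ge e^{-C|\zeta_a|}V_a(\bY_u^a)$. Here $\zeta_a$ is independent of $\bY_u^a$, and $\E[e^{-C|\zeta_a|}]\ge e^{-C}$ by Jensen's inequality. So $\E[V_a(\bY_u^a)]\le C\,\E[V_a(\bY_u)]$. Finally, $\sum_aV_a\le\sigma^2F$ because $\bP$ is positive definite with trace one. We conclude that
\[
|\phi'(u)|\le C\beta^3\rho\sigma^2\phi(u)\,,\qquad\text{and hence}\qquad\phi(1)\le e^{C\beta^3\rho\sigma^2}\phi(0)\,.
\]

By Weyl's inequality, $\la_k(\bM^G)$ is a $\sigma_*$-Lipschitz function of $(g_a)$. Using Lemma~\ref{lem:gauss}(1), and \eqref{eq:mula} twice, we arrive at
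\[
\E\exp\big(\pm\beta(\la_k(\bM)-\E[\la_k(\bM^G)])\big)\le(2d)^2\exp\big(\tfrac12\beta^2\sigma_*^2+C\beta^3\rho\sigma^2\big)\,.
\]
Choose $\beta=\min\{t^{1/2}/\sigma_*,\,(t/(\rho\sigma^2))^{1/3},\,1/\rho\}$. Markov's inequality and a union bound over $k$ and the sign show that the maximum in the theorem exceeds $x$ with probability at most $(2d)^3e^{-\beta x+Ct}$. Since $2d\le e^t$, the choice $x=(C+4)t/\beta$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
For nonnegative vectors $x,y$ of equal length, set
\[
\dist(x,y)=\max_k|\log(1+x_k)-\log(1+y_k)|\,.
\]
Applied to a matrix, $\dist$ refers to its vector of ordered singular values, padded with zeros. Two properties are used repeatedly. Adding a matrix of norm at most $\vep$ moves a matrix by at most $\vep$ in this distance. The same is true of multiplication, on either side, by a square matrix with singular values in $[e^{-\vep},e^{\vep}]$.

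Let $\cB$ be the $\sigma$-field generated by $Z_{jt}\1(|Z_{jt}|>\tau)$, $j\le p$, $t\le n$, and let $\mathcal J$ be the set of positions with $|Z_{jt}|>\tau$. Conditioning on the large entries in this way is a standard device for heavy-tailed matrices. Fix an integer $K\ge\sup p/n$. Constants may now depend on $K,c_1,c_2$.

For any fixed $M$ and all large $p$,
\[
\frac{\|\bB\|_F^2}{n}\le Kz_\tau^2+\frac1{n^2}\sum_{j\le Kn,\,t\le n}Z_{jt}^2\1(|Z_{jt}|>M)\,.
\]
We have $z_\tau\to0$. The strong law of large numbers, followed by $M\to\infty$, gives
\begin{equation}\label{eq:frob}
\|\bB\|_F^2/n\cas0\,.
\end{equation}
Let $\Omega_p\in\cB$ be the event that no row or column contains more than $Kn\P(|Z|>\tau)+n^{2/3}$ positions of $\mathcal J$. This bound is $o(n)$. By Hoeffding's inequality and the Borel--Cantelli lemma, $\Omega_p$ occurs for all large $p$ almost surely.

Below, $\bT$ denotes a $\cB$-measurable matrix with $p$ columns, at most $p$ rows and $\|\bT\|^2\le\max(c_2,c_2/c_1)$. Examples are $\bA$, a single row of $\bA$, and $\Del^{-1/2}\bA$ with $\Del=\diag(\Sigs)\succeq c_1\bI$. Let $\bg$ be an independent $p\times n$ matrix of iid $N(0,1/n)$ variables, and put
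\[
m_k(\bT)=\E\big[s_k(\bT(\bB+\bg))\mid\cB\big]\,.
\]
The proof has four steps.
\begin{enumerate}
\item Replace the small entries of $\bZ$ by Gaussian variables.
\item Approximate $\diag(\bS)$ by $\Del$.
\item Move $\bB$ from the mean into the covariance.
\item Combine the estimates.
\end{enumerate}

\subsubsection*{Step (1)}
We claim that there are deterministic $\vep_p\to0$, not depending on $\bT$, such that on $\Omega_p$,
\begin{equation}\label{eq:step1}
\P\Big(\max_k|s_k(n^{-1/2}\bT\bZ)-m_k(\bT)|>\vep_p\,\Big|\,\cB\Big)\le n^{-4}\,.
\end{equation}
Let $v=\Var(Z\mid|Z|\le\tau)$, so that $v\to1$. Given $\cB$, the variables $\xi_{jt}=(Z_{jt}-z_\tau)/\sqrt v$, $(j,t)\notin\mathcal J$, are iid with mean zero and variance one, and they are bounded by $2\tau/\sqrt v$. With the standard basis vectors $e_j$, $e_t$ we have
\[
n^{-1/2}\bT\bZ=\bT\bB+\sum_{(j,t)\notin\mathcal J}\xi_{jt}\sqrt{v/n}\;\bT e_je_t'\,.
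\]
We apply Theorem~\ref{thm:univ} to the symmetric dilation $\bY\mapsto\left(\begin{smallmatrix}0&\bY\\ \bY'&0\end{smallmatrix}\right)$, whose largest eigenvalues are the singular values of $\bY$. The parameters satisfy
\[
\sigma^2\le v\max\big(\|\bT\|^2,\|\bT\|_F^2/n\big)\le C\,,\qquad\sigma_*^2\le v\|\bT\|^2/n\le C/n\,,\qquad\rho\le C\tau/\sqrt n\,.
\]
For $t=4\log n$, the error term tends to zero by \eqref{eq:tau}. The Gaussian matrix in the theorem is the dilation of $\bT(\bB+\sqrt v\,\bg^\circ)$, where $\bg^\circ$ is $\bg$ with the entries in $\mathcal J$ set to zero. By Lemma~\ref{lem:gauss}(2) and (3), $\E[\|\sqrt v\,\bg^\circ-\bg\|\mid\cB]\to0$ uniformly on $\Omega_p$. This proves \eqref{eq:step1}.

\subsubsection*{Step (2)}
Take for $\bT$ the $i$th row of $\bA$. Then $s_1(n^{-1/2}\bT\bZ)=\sqrt{S_{ii}}$. Given $\cB$, the Euclidean norm $|\bT(\bB+\bg)|$ has second moment $|\bT\bB|^2+|\bT|^2=\Delta_{ii}$. Its variance is at most $c_2/n$ by Lemma~\ref{lem:gauss}(1). Thus $\Delta_{ii}-c_2/n\le m_1(\bT)^2\le\Delta_{ii}$. Since $\Delta_{ii}\ge c_1$, \eqref{eq:step1}, a union bound over $i$ and the Borel--Cantelli lemma give
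\[
\max_{i\le p}|S_{ii}/\Delta_{ii}-1|\cas0\,.
\]
In particular, $\bR$ is well defined for large $p$, and
\begin{equation}\label{eq:step2}
\dist\big(n^{-1/2}\diag(\bS)^{-1/2}\bX,\;n^{-1/2}\Del^{-1/2}\bA\bZ\big)\cas0\,.
\end{equation}
The squared singular values of the first matrix are the eigenvalues of $\bR$.

\subsubsection*{Step (3)}
It is known that a signal of finite rank added to white noise creates the same outliers as a spiked covariance; compare \cite{BGN} with \cite{BY}. The next lemma gives a coupling with this effect for all singular values, for signals of growing rank and arbitrary size, and after multiplication by $\bT$.

\begin{lemma}\label{lem:absorb}
Let $\vep>0$ be sufficiently small. Let $\bT$ be as above and $\|\bB\|_F^2\le\vep^4n$, with both matrices regarded as deterministic. There is a coupling of two $p\times n$ matrices $\bg,\tg$, each with iid $N(0,1/n)$ entries, such that with probability at least $1-Ce^{-\vep^2n/2}$,
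\[
\dist\big(\bT(\bB+\bg),\;\bT(\bI+\bB\bB')^{1/2}\tg\big)\le C\vep\,.
\]
\end{lemma}

\begin{proof}
We may assume $\|\tg\|\le C$ by Lemma~\ref{lem:gauss}(2). Deleting the singular values of $\bB$ that do not exceed $\vep$ changes both matrices by at most $C\vep$ in norm. It leaves a matrix of rank $r\le\vep^2n$. If $r=0$, take $\tg=\bg$. Otherwise, after absorbing an orthogonal matrix into $\bT$, we can write
\[
\bB=\begin{pmatrix}\bK\\0\end{pmatrix},\qquad\bg=\begin{pmatrix}\bg_1\\ \bg_2\end{pmatrix},\qquad(\bI+\bB\bB')^{1/2}=\begin{pmatrix}\bC&0\\0&\bI\end{pmatrix},
\]
where $\bK$ and $\bg_1$ have $r$ rows and $\bC=(\bI+\bK\bK')^{1/2}$. The matrix $\bN=\bC^{-1}(\bK+\bg_1)$ satisfies
\[
\bN\bN'-\bI=\bC^{-1}\big(\bK\bg_1'+\bg_1\bK'+\bg_1\bg_1'-\bI\big)\bC^{-1}\,.
\]
Both $\bC^{-1}$ and $\bC^{-1}\bK$ are contractions. Restricted to the row space of $\bK$, the matrix $\bg_1$ is an $r\times r$ Gaussian matrix with entries of variance $1/n$. Let $\tg_1$ be an independent copy of $\bg_1$. By Lemma~\ref{lem:gauss}(2), with probability at least $1-Ce^{-\vep^2n/2}$,
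\begin{equation}\label{eq:gram}
\|\bN\bN'-\bI\|\le C\vep\quad\text{and}\quad\|\tg_1\tg_1'-\bI\|\le C\vep\,.
\end{equation}
On this event, write $\bN=(\bN\bN')^{1/2}\bV$ and $\tg_1=(\tg_1\tg_1')^{1/2}\widetilde\bV$, where $\bV,\widetilde\bV$ have orthonormal rows. Choose an orthogonal $n\times n$ matrix $\bO$ with $\bV\bO=\widetilde\bV$, measurably in $(\bg_1,\tg_1)$. Off the event, set $\bO=\bI$. Then $\tg_2=\bg_2\bO$ has the law of $\bg_2$ and is independent of $\tg_1$. Stacking $\tg_1$ and $\tg_2$ gives a matrix $\tg$ with the required law.

On the event \eqref{eq:gram}, the matrix
\[
\bF=\bI+\widetilde\bV'\big((\bN\bN')^{-1/2}(\tg_1\tg_1')^{1/2}-\bI\big)\widetilde\bV
\]
satisfies $\|\bF-\bI\|\le C\vep$ and $\bN\bO\bF=\tg_1$. Therefore
\[
(\bB+\bg)\bO\bF=(\bI+\bB\bB')^{1/2}\tg+\begin{pmatrix}0\\ \tg_2(\bF-\bI)\end{pmatrix}.
\]
The last term has norm at most $C\vep$. Multiplying by $\bT$ and using the two properties of $\dist$ proves the lemma.
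\end{proof}

\subsubsection*{Step (4)}
Let $\bT=\Del^{-1/2}\bA$ and fix a small $\vep>0$. Given $\cB$, Lemma~\ref{lem:gauss}(1) shows that every $s_k(\bT(\bB+\bg))$ is within $\vep$ of $m_k(\bT)$, except with probability $2pe^{-c\vep^2n}$. Given $\cB$, the vector of squared singular values of $\bT(\bI+\bB\bB')^{1/2}\tg$ has the law of $(\la_k(\Gams\bW))_k$, because $\bT(\bI+\bB\bB')\bT'=\Gams$. By Lemma~\ref{lem:absorb}, on the event $\|\bB\|_F^2\le\vep^4n$,
\[
\P\Big(\dist\big((m_k(\bT))_k,\;(\la_k(\Gams\bW)^{1/2})_k\big)>C\vep\,\Big|\,\cB\Big)\le Cpe^{-c\vep^2n}\,.
\]
We combine this with \eqref{eq:frob}, \eqref{eq:step1} and \eqref{eq:step2}, apply the Borel--Cantelli lemma, and let $\vep\to0$. The result is
\[
\dist\big((\la_k(\bR)^{1/2})_k,\;(\la_k(\Gams\bW)^{1/2})_k\big)\cas0\,,
\]
which implies the first assertion. The second follows in the same way with $\bT=\bA$, and it does not need Step (2). \qed

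\subsection{Proofs of Theorems~\ref{thm:out} and~\ref{thm:small}}
By Fubini's theorem, we can fix a realization of $(Z_{jt})$ for which \eqref{eq:frob} holds and the conclusion of Theorem~\ref{thm:main} holds almost surely in $\bW$. Then $\bR$ and $\Gams$ are deterministic. It suffices to prove the asserted limits for $\Gams\bW$, in probability, and we are free to pass to subsequences.

The diagonal matrix $\bF=\diag(\Sig)^{1/2}\Del^{-1/2}$ satisfies $0\preceq\bF\preceq\bI$, and
\[
\Gams=\bF\Gam\bF+\Del^{-1/2}\bA\bB\bB'\bA'\Del^{-1/2}\,.
\]
Both $\bI-\bF$ and the last term have trace at most $(c_2/c_1)\|\bB\|_F^2=o(p)$. Hence $\Gams-\Gam$ has trace norm $o(p)$, and so does $\Sigs-\Sig$. It follows that $F_{\Gams}\to H$ when $F_{\Gam}\to H$, and likewise for $\Sigs$ and $\Sig$. The two cases are now identical.

Write $x_k=\la_k(\Gams)$. By orthogonal invariance we may replace $\Gams$ by $\diag(x_1,\ldots,x_p)$, and we denote the resulting sample eigenvalues by $\ell_k$. They are increasing functions of $x_1,\ldots,x_p$. For $M>t_+$, only $o(p)$ of the $x_i$ exceed $M$. Lowering these to $M$ is a perturbation of rank $o(p)$, so Lemma~\ref{lem:BS}(1) proves Theorem~\ref{thm:out}(1).

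Next, we show that for admissible $\theta$ and any indices $k=k_p$, with probability tending to one,
\begin{equation}\label{eq:sandwich}
\ell_k\le\psi(\theta)\ \text{ if }\ \limsup x_k<\theta\,,\qquad\quad\ell_k\ge\psi(\theta)\ \text{ if }\ \liminf x_k>\theta\,.
\end{equation}
Take $M>\max(t_+,\theta)+1$ and a sufficiently small $\vep>0$. For the first claim, let $r<k$ be the number of $x_i$ above $M$. Set these to zero, and raise all $x_i\in(\theta-\vep,\theta+\vep)$ to $\theta+\vep$. Only $o(p)$ values have changed, and at most $k-1-r$ of the new values exceed $\theta$. By Lemma~\ref{lem:BS}(2), the $(k-r)$th sample eigenvalue of the new model is at most $\psi(\theta)$. It is at least $\ell_k$ by Weyl's inequalities. For the second claim, lower the $x_i>M$ to $M$ and the $x_i\in(\theta-\vep,\theta+\vep)$ to $\theta-\vep$. At least $k$ values still exceed $\theta$, and Lemma~\ref{lem:BS}(2) applies again. The admissible set is open and $\psi$ is continuous on it, so \eqref{eq:sandwich} proves Theorem~\ref{thm:out}(3).

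For Theorem~\ref{thm:out}(2), we may assume that $x_k\to x\in[t_+,\infty]$. If $\theta_*<x<\infty$, part (3) applies. If $x\le\theta_*$, letting $\theta\downarrow\theta_*$ in \eqref{eq:sandwich} gives $\ell_k\le\Psi(x)+o_{\P}(1)$. The reverse inequality follows from part (1), since $k=o(p)$ and $\Psi(x)$ is the right endpoint of $\supp F_{\gamma,H}$.

Finally, let $x=\infty$. Keeping only the first $k$ rows of $\bG$ gives $\ell_k\ge(1-o_{\P}(1))x_k$ by Lemma~\ref{lem:gauss}(2). For the upper bound, delete the first $k-1$ rows. Split the remaining rows into the $o(p)$ rows with $x_i>t_++1$ and the rest. The same lemma gives $\sqrt{\ell_k}\le(1+o_{\P}(1))\sqrt{x_k}+C$. This completes the proof of Theorem~\ref{thm:out}.

We turn to Theorem~\ref{thm:small}. Since $\Sigs\succeq\Sig$, we have $\la_k(\Sigs\bW)\ge\la_k(\Sig\bW)$ for all $k$, and $\la_1(\Sig\bW)$ is almost surely bounded. Theorem~\ref{thm:main} now gives the first statement of (1). Together with Lemma~\ref{lem:BS}(3), this gives the lower bound in the second statement. The upper bound follows from $F_{\bS}\to F_{\gamma,H}$.

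For (2), lower all $x_i>t_++1$ to $t_++1$ and apply Lemma~\ref{lem:BS}(4). This gives the lower bound for $\ell_n$. The upper bound follows from weak convergence, because $F_{\gamma,H}$ has mass exactly $1-1/\gamma$ at zero. \qed

\subsection{Proof of Theorem~\ref{thm:linear}}
Take $\tau=\sqrt n/(\log n)^3$. Then $\P(|Z|>\tau)=n^{-\alpha/2+o(1)}$ and $\sqrt p\,|z_\tau|\le n^{1-\alpha/2+o(1)}\to0$. By Remark~\ref{rem:main}(1), we may set $z_\tau=0$ in the definition of $\bB$. By Theorem~\ref{thm:out}(2), it remains to analyze $\la_1(\Gams)$. Here ``whp'' means with probability tending to one.

Since $(\kappa+1)(\alpha/2-1)>1$, a union bound shows that whp every row and every column of $\bB$ has at most $\kappa$ nonzero entries. The matrix $\bY=\Del^{-1/2}\bA\bB$ has rows of norm at most one, and
\begin{equation}\label{eq:Y}
\max_t\sum_iY_{it}^2\le\|\bY\|^2\le\la_1(\Gams)\le\|\bY\|^2+C\,.
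\end{equation}
We will also use a consequence of the Cauchy--Schwarz inequality. If each column of a matrix $\bV$ has at most $N$ nonzero entries, then
\begin{equation}\label{eq:sparse}
\bV\bV'\preceq N\diag(\bV\bV')\,.
\end{equation}

\subsubsection*{Finite filters}
Each column of the block matrix $(\bA,\bA\bB)$ has at most $m\kappa$ nonzero entries whp. So \eqref{eq:sparse} gives $\la_1(\Gams)\le m\kappa$, and $\la_1(\bR)$ is bounded in probability.

Suppose that $2/(\alpha-2)$ is not an integer, and choose $\vep>0$ with $\kappa(\alpha/2-1+\alpha\vep)<1$. A given column of $\bB$ has exactly $\kappa$ nonzero entries, all of modulus above $n^\vep$, with probability $n^{-\kappa(\alpha/2-1+\alpha\vep)+o(1)}$. Whp such a column exists; let $t$ be the first one. Given $t$, the positions of its nonzero entries form a uniform $\kappa$-subset of $\{1,\ldots,p\}$, independent of the other columns. Whp only $o(p)$ rows of $\bB$ are nonzero. Hence, whp, these $\kappa$ positions are farther than the largest lag of the filter from each other, from $p$, and from all rows in which another column has a nonzero entry. Then $m\kappa$ rows of $\bA\bB$ have an entry of modulus at least $cn^\vep$ in column $t$ and vanish elsewhere. By \eqref{eq:Y}, $\la_1(\Gams)\ge m\kappa-o(1)$ whp. This proves (1).

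\subsubsection*{A lower bound for all filters}
Let $(j,t)$ be the position of the largest $|Z_{jt}|$, with ties broken at random, and put $b=|Z_{jt}|/\sqrt n$. The index $j$ is uniform, and $\P(b\le xb_p)\to\exp(-x^{-\alpha})$ for $x>0$. For $i\ge j$, write $(\bA\bB)_{it}=h_{i-j}B_{jt}+y_i$ and $r_i=\sum_{s\ne t}(\bA\bB)_{is}^2$. Conditioning on $(j,t,B_{jt})$ does not increase the second moments of the other entries of $\bB$. By Minkowski's inequality,
\[
\E[y_i^2+r_i\mid j,t,B_{jt}]\le\Big(\sum_k|h_k|\Big)^2\,\E[Z^2\1(|Z|>\tau)]\to0\,.
\]
The function $(x,r)\mapsto x^2/(1+x^2+r)$ is Lipschitz for $r\ge0$, and $\Sigma_{ii}\le1$. For every deterministic $1\le N=o(p)$, summing over $j\le i\le j+N$ in \eqref{eq:Y} therefore gives
\begin{equation}\label{eq:lower}
\la_1(\Gams)\ge\sum_{k=0}^N\frac{h_k^2b^2}{1+h_k^2b^2}-o_{\P}(N)\,.
\end{equation}
As $b\cip\infty$, taking $N$ fixed and large shows that $\la_1(\Gams)\cip\infty$ for every infinite filter.

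Let $\Phi(b)$ be the sum in \eqref{eq:lower} with $N=\infty$. As $b\to\infty$,
\[
\Phi(b)\sim\frac{\log b}{\log(1/r)}\quad\text{in case (2)}\,,\qquad
\Phi(b)\sim(c_0b)^{1/\omega}\int_0^\infty\frac{dx}{1+x^{2\omega}}\quad\text{in case (3)}\,.
\]
The integral equals $\pi/(2\omega\sin(\pi/(2\omega)))$. Take $N=\lceil M\log n\rceil$ in case (2) and $N=\lceil Mb_p^{1/\omega}\rceil$ in case (3), and let $M\to\infty$. This gives $\la_1(\Gams)\ge(1-o_{\P}(1))\Phi(b)$. Parts (2) and (3) follow once we prove the matching upper bound for $\|\bY\|^2$.

\subsubsection*{Geometric filters}
Let $\Pi_t=\prod_j\max(1,|B_{jt}|)$. For $2<\alpha'<\alpha$,
\[
\E[\Pi_t^{\alpha'}-1]\le\big(1+n^{-\alpha'/2}\E[|Z|^{\alpha'}]\big)^p-1\le Cn^{1-\alpha'/2}\,.
\]
Markov's inequality and a union bound over $t$ give, after letting $\alpha'\uparrow\alpha$,
\begin{equation}\label{eq:prod}
\max_t\log\Pi_t\le\big(2/\alpha-1/2+o_{\P}(1)\big)\log n\,.
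\end{equation}
Fix $r_1\in(r,1)$ and $\vep>0$, so that $|h_k|\le Cr_1^k$. Put $L_{jt}=(\log^+|B_{jt}|+\vep\log n)/\log(1/r_1)$. Write $\bA\bB=\bV+\bV_0$, where $V_{it}$ collects the terms $h_{i-j}B_{jt}$ with $i-j\le L_{jt}$.

Whp all $L_{jt}$ are at most $L_*=C\log n$, and then each term of $\bV_0$ has modulus at most $Cn^{-\vep}\min(1,r_1^{\,i-j-L_*})$. The absolute row and column sums of $\bV_0$ are thus $O(n^{-\vep}\log n)$, and $\|\bV_0\|\to0$. Hence the rows of $\Del^{-1/2}\bV$ have norm at most $1+o(1)$. Column $t$ of this matrix has at most
\[
\kappa+(\log\Pi_t+\kappa\vep\log n)/\log(1/r_1)
\]
nonzero entries. We apply \eqref{eq:sparse} and \eqref{eq:prod}, and let $\vep\downarrow0$ and $r_1\downarrow r$. This gives $\|\bY\|^2\le(1+o_{\P}(1))\Phi(b)$ and proves (2).

\subsubsection*{Polynomial filters}
Fix $\vep>0$ and set $u=\vep b_p$. Write $\bB=\bB_1+\bB_2$, where $\bB_1$ keeps the columns that contain an entry of modulus above $u$. Then $\|\bY\|^2\le\|\Del^{-1/2}\bA\bB_1\|^2+\|\Del^{-1/2}\bA\bB_2\|^2$.

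The number of entries above $u$ is bounded in probability. Whp each of them is the only nonzero entry in its column, and their row indices are at distance at least $p/\log p$ from each other and from $1$. The column of $\Del^{-1/2}\bA\bB_1$ belonging to such an entry in row $j$ has squared coordinates at most $h_{i-j}^2b^2/(\Sigma_{ii}+h_{i-j}^2b^2)$, where $\Sigma_{ii}\to1$ uniformly in $i\ge j$. So its squared norm is at most $(1+o(1))\Phi(b)$. Since $b_p^{1/\omega}=o(p/\log p)$, only $o_{\P}(\Phi(b))$ of this comes from coordinates with $i-j\ge p/\log p$. The inner products of different columns are therefore $o_{\P}(\Phi(b))$, and
\begin{equation}\label{eq:top}
\|\Del^{-1/2}\bA\bB_1\|^2\le(1+o_{\P}(1))\Phi(b)\,.
\end{equation}

For $\bB_2$, let $L=\lceil u^{1/\omega}\rceil$ and $d_j=\sum_tB_{jt}^2\1(|B_{jt}|\le u)$. A sum of $L$ of the $d_j$ is a sum of independent variables in $[0,u^2]$ with total mean at most $L\le2u$. By Chernoff's bound it exceeds $Mu^2$ with probability at most $(2e/(Mu))^M$. As $u$ grows like a power of $n$, there is an $M$ depending only on $\alpha$ such that whp
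\begin{equation}\label{eq:window}
\sum_{j\in I}d_j\le Mu^2\quad\text{for all intervals $I$ of at most $L$ indices.}
\end{equation}
Split $\bA=\bA_1+\bA_2$, where $\bA_1$ keeps the lags below $L$. Then $|(\bA_2)_{ij}|\le C(L+|i-j|)^{-\omega}$. By \eqref{eq:sparse}, $\bA_2\bB_2\bB_2'\bA_2'\preceq\kappa\,\bA_2\diag(d_j)\bA_2'$. By \eqref{eq:window}, the last matrix has diagonal entries at most $CL^{-2\omega}u^2\le C$. Its absolute row sums are at most
\[
\kappa\max_i\sum_j|(\bA_2)_{ij}|\,d_j\cdot\max_j\sum_i|(\bA_2)_{ij}|\le CL^{-\omega}u^2\cdot L^{1-\omega}\le CL\,.
\]
Thus $\bA_2\bB_2$ has rows of bounded norm, and $\|\bA_2\bB_2\|^2\le CL$. The rows of $\Del^{-1/2}\bA\bB_2$ have norm at most one, so those of $\Del^{-1/2}\bA_1\bB_2$ have bounded norm too. Each column of the latter matrix has at most $\kappa L$ nonzero entries, and \eqref{eq:sparse} bounds its squared norm by $CL$. Altogether, whp,
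\[
\|\Del^{-1/2}\bA\bB_2\|^2\le C(\vep b_p)^{1/\omega}\,,
\]
where $C$ does not depend on $\vep$. Adding \eqref{eq:top} and letting $\vep\downarrow0$ proves (3). \qed

\appendix
\section{Auxiliary lemmas}\label{sec:aux}

The first two parts of the next lemma are classical, see \cite{DS}. The third is a special case of \cite[Theorem~3.1]{BvH}.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item If $Y$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then $\Var(Y)\le\ell^2$ and $\E[e^{\theta(Y-\E[Y])}]\le e^{\theta^2\ell^2/2}$ for all real $\theta$.
\item Let $a\le b$ and $x>0$. With probability at least $1-2e^{-x^2/2}$, all $a$ singular values of an $a\times b$ matrix of iid standard normal variables are within $\sqrt a+x$ of $\sqrt b$.
\item Suppose that a $p\times n$ matrix has iid standard normal entries at a fixed set of positions, at most $N$ in each row and column, and zeros elsewhere. Then its expected spectral norm is at most $C(\sqrt N+\sqrt{\log(p+n)})$.
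\end{enumerate}
\end{lemma}

The last lemma collects results on sample covariance matrices, which we need only for Gaussian data and in probability. Part (1) is from \cite{Sil,SC}, and part (3) is from \cite{BS98}. Parts (2) and (4) are \cite[Theorem~1.2]{BS99}, where (2) is expressed through the description of the support in \cite{SC}.

\begin{lemma}\label{lem:BS}
Let $p/n\to\gamma>0$, and let $\bC=\bC_p$ be deterministic positive semidefinite matrices of bounded norm with $F_{\bC}\to H\neq\delta_0$ weakly. Define $\psi$ by \eqref{eq:psi}.
\begin{enumerate}
\item $F_{\bC\bW}\to F_{\gamma,H}$ weakly in probability. The right endpoint of $\supp F_{\gamma,H}$ is $\inf_{\theta>t_+}\psi(\theta)$.
\item Suppose that $\theta$ is admissible and that a fixed neighborhood of $\theta$ contains no eigenvalue of $\bC$ for large $p$. Then, with probability tending to one, $\bC\bW$ has as many eigenvalues above $\psi(\theta)$ as $\bC$ has above $\theta$.
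\item If $\gamma<1$ and $\la_p(\bC)\to\min\supp H>0$, then $\la_p(\bC\bW)\cip\min\supp F_{\gamma,H}$.
\item If $\gamma(1-H(\{0\}))>1$, then $F_{\gamma,H}$ has mass $1-1/\gamma$ at zero, its support has a smallest positive point $x_0$, and $\la_n(\bC\bW)\cip x_0$.
\end{enumerate}
\end{lemma}

\end{document}
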